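\documentclass[a4paper,11pt]{article}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Ret}[1]{\#\mathrm{Ret}(#1)}
\newcommand{\bis}{\#\mathrm{BIS}}
\newcommand{\sat}{\#\mathrm{SAT}}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\leap}{\le_{\mathrm{AP}}}
\newcommand{\eqap}{\equiv_{\mathrm{AP}}}
\newcommand{\bisgraphs}{\mathcal{H}_{\mathrm{BIS}}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\eps}{\varepsilon}
\newcommand{\Zivny}{{\v{Z}}ivn{\'y}}

\title{A Short Proof of the Trichotomy for Approximately Counting Retractions to Square-Free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

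\begin{document}
\maketitle

\begin{abstract}
Focke, Goldberg and \Zivny\ proved that approximately counting retractions to a square-free graph is in $\FP$, $\bis$-equivalent or $\sat$-equivalent, and they determined which graphs fall into each class. We give a short, elementary proof of the whole classification. All local obstructions are handled by one reduction from the maximum independent set problem, which is applied by checking the signs of $2\times 2$ determinants. The only other obstruction is a retraction onto a cycle. The proof does not rely on the earlier classifications for irreflexive graphs or for graphs of girth at least~$5$.
\end{abstract}

\section{Introduction}

A \emph{homomorphism} from a graph $G$ to a graph $H$ is a map $V(G)\to V(H)$ that sends edges to edges. Here $H$ is fixed and may have loops. For instance, if $H$ is an edge with a loop at one end, then the preimages of the unlooped end are the independent sets of $G$. In the \emph{retraction} problem some vertices of $G$ are \emph{pinned}, meaning that their images are prescribed. We write $\Ret{H}$ for the problem of counting the homomorphisms that respect the pins.

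Approximate counting problems are compared by approximation-preserving (AP-)reductions~\cite{DGGJ}. The two standard benchmarks are $\sat$, which counts the satisfying assignments of a CNF formula, and $\bis$, which counts the independent sets of a bipartite graph. Focke, Goldberg and \Zivny~\cite{FGZ} located $\Ret{H}$ relative to these benchmarks for every \emph{square-free} graph $H$, that is, for every $H$ with no $4$-cycle as a subgraph.

Their result needs some terminology. A graph is \emph{reflexive} if all of its vertices are looped and \emph{irreflexive} if none is. Reflexive cliques and irreflexive complete bipartite graphs (including the single unlooped vertex) are \emph{trivial}. A \emph{leaf} is an unlooped vertex with exactly one neighbour, and a \emph{bristle} is a leaf whose neighbour is looped. A \emph{caterpillar} is a tree obtained by attaching leaves to an irreflexive path. Finally, $\bisgraphs$ consists of the chains of two or more reflexive cliques in which a vertex shared by cliques of sizes $\ell+1$ and $\ell'+1$ carries at most $\ell\ell'$ bristles. See Definition~\ref{def:bisgraphs} and Figure~\ref{fig:example}.

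\begin{figure}[ht]
\centering
\begin{tikzpicture}
\coordinate (a) at (0,0);
\coordinate (b) at (2,0);
\coordinate (c) at (3.2,1.2);
\coordinate (d) at (4.4,0);
\coordinate (e) at (1.4,-1.2);
\coordinate (f) at (2.6,-1.2);
\draw (a)--(b)--(c)--(d)--(b) (e)--(b)--(f);
\foreach \p in {a,b,c,d,e,f} {\fill (\p) circle[radius=2.5pt];}
\foreach \p in {a,b,c,d} {\draw (\p) ++(0,.2) circle[radius=.2];}
\node[left] at (a) {\footnotesize $(0,0)$};
\node at (1.3,-.3) {\footnotesize $(1,0)$};
\node at (3.9,1.2) {\footnotesize $(1,1)$};
\node[right] at (d) {\footnotesize $(1,2)$};
\node[left] at (e) {\footnotesize $(0,1)$};
\node[right] at (f) {\footnotesize $(0,2)$};
\end{tikzpicture}
\caption{A member of $\bisgraphs$. A third bristle at the same vertex would make $\Ret{H}$ $\sat$-equivalent. The labels are used in Section~\ref{sec:easy}.}
\label{fig:example}
\end{figure}

\begin{thm}[{\cite[Theorem 1]{FGZ}}]\label{thm:bis}
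$\Ret{H}$ is $\bis$-equivalent for every $H\in\bisgraphs$.
\end{thm}

\begin{thm}[{\cite[Theorem 2]{FGZ}}]\label{thm:main}
For a square-free graph $H$, the problem $\Ret{H}$ is
\begin{enumerate}[i)]
\item in $\FP$, if all components of $H$ are trivial;
\item $\bis$-equivalent, if $H$ has a non-trivial component and each such component is a caterpillar or belongs to $\bisgraphs$;
\item $\sat$-equivalent in all remaining cases.
\end{enumerate}
\end{thm}

We give a new proof of these theorems. The main simplification is in item~iii), which takes up most of~\cite{FGZ}. The proof there starts from two earlier classifications~\cite{FGZgirth}, for graphs of girth at least $5$ and for irreflexive square-free graphs, and from hardness results in~\cite{Kelk,GGJlist}. It adds two reductions from counting large cuts, which rest on tables of homomorphism types and on numerical checks, two reductions from counting multiterminal cuts, and several further gadgets.

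We use a single two-state device, called a \emph{switch}. It consists of a set of vertices of the input graph whose images decide whether their common neighbours can use a set $P\cup D\subseteq V(H)$ or only its subset $P$. The size of the set controls the relative weight of the two states. Two switches \emph{conflict} if a certain $2\times2$ determinant is negative. We show that one switch gives $\bis$-hardness and that three pairwise conflicting switches give $\sat$-hardness. Each local obstruction then takes a few lines. For example, at a vertex with $k$ bristles that lies in cliques of sizes $\ell+1$ and $\ell'+1$, the decisive determinant is $\ell'(\ell\ell'-k)$. This explains the bound in the definition of $\bisgraphs$.

\begin{rem}
That computation (Lemma~\ref{lem:looped}) does not use square-freeness, so the bound on the number of bristles is tight for cliques of every size. On the other hand, our hardness reductions need pins. Some auxiliary lemmas of~\cite{FGZ} give hardness without pins. Theorem~\ref{thm:main} does not require this, and we do not reprove it.
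\end{rem}

\subsection{Related Work}

We know of no earlier proof of Theorem~\ref{thm:main} besides the original one. Guo and Jerrum~\cite{GuoJerrum} recently applied the theorem to counting the vertices of $0/1$ polytopes. The graph that they need, a reflexive triangle with one bristle, is covered by Lemma~\ref{lem:looped}(b).

The closest precedent for our hardness criterion is the list homomorphism trichotomy of Galanis, Goldberg and Jerrum~\cite{GGJlist}, who derive hardness from gadgets with a $2\times2$ interaction matrix of negative determinant. Failure of log-supermodularity plays the same role for weighted constraint satisfaction~\cite{BDGJM,Chen}. In those settings arbitrary lists or unary weights are part of the problem, and switches are our substitute for them. Large independent sets and complete bipartite gadgets with two dominant states go back to Dyer, Goldberg, Greenhill and Jerrum~\cite{DGGJ} and Kelk~\cite{Kelk}. Dirichlet approximation is used to balance gadgets in~\cite{GGJbis,FGZ}.

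Two parts of the proof are known arguments in a compact form. The easiness results use the method of encoding homomorphisms by implications~\cite{DGGJ,Kelk,FGZgirth}. Our encoding of $\bisgraphs$ is essentially that of~\cite{FGZ}, with the Boolean variables of each clique merged into one integer, and our encoding of caterpillars is the staircase form used in~\cite{GGJlist}. Second, the $\NP$-hardness of retraction to cycles is classical~\cite{FH,FHH,FHJKN}, as is the idea of representing colours by rotations of the cycle. We include a proof that treats all the cycles we need at once.

\subsection{Preliminaries}

Formally, we study the following problem.
\begin{description}\setlength{\itemsep}{0pt}\setlength{\parskip}{0pt}
\item[Name:] $\Ret{H}$.
\item[Input:] An irreflexive graph $G$ and, for each $v\in V(G)$, a list $S_v\subseteq V(H)$ that is a singleton or all of $V(H)$.
\item[Output:] The number of homomorphisms $h$ from $G$ to $H$ with $h(v)\in S_v$ for all $v$.
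\end{description}
We write $\Gamma(v)$ for the set of neighbours of $v$ in $H$, so $v\in\Gamma(v)$ exactly when $v$ is looped. If $H$ is square-free, then
\begin{equation}\label{eq:squarefree}
\text{for $u\ne v$, the set $\Gamma(u)\cap\Gamma(v)$ has at most one vertex outside $\{u,v\}$.}
\end{equation}
A triangle is \emph{mixed} if it has both a looped and an unlooped vertex.

We write $A\leap B$ if $A$ is AP-reducible to $B$, and $A\eqap B$ if each reduces to the other. We call $H$ \emph{hard} if $\Ret{H}\eqap\sat$. The proof uses only the following external facts.
\begin{enumerate}[(F1)]
\item Computing the independence number of a graph is $\NP$-hard. So is deciding $m$-colourability, for each fixed $m\ge3$~\cite{GJ}.
\item Every problem in $\#\mathrm{P}$ is AP-reducible to $\sat$, and $\sat$ has a fully polynomial randomised approximation scheme with an $\NP$ oracle (\cite{VV}, see~\cite[Section 3]{DGGJ}).
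\item Counting the satisfying assignments of a conjunction of literals and of implications $x\Rightarrow y$ between Boolean variables is AP-reducible to $\bis$~\cite[Theorem 5]{DGGJ}.
\item (Dirichlet.) For every real $\theta$ and integer $N\ge1$ there are integers $s$ and $t$ with $1\le s\le N$ and $\abs{s\theta-t}\le1/N$.
\end{enumerate}
By (F2), $H$ is hard whenever some $\NP$-hard problem can be solved in polynomial time from factor-$2$ approximations to $\Ret{H}$. As usual, the failure probability of an approximation oracle is made negligible by taking medians.

\begin{rem}\label{rem:components}
The output of $\Ret{H}$ is a product over the components of $G$, so we may assume that $G$ is connected. It is then a sum over those components of $H$ that contain the images of all pins. Conversely, the count for one component $H_0$ is obtained by pinning a vertex of $G$ to each vertex of $H_0$ in turn, unless $G$ already has a pin. So upper bounds for all components of $H$, and lower bounds for any one of them, carry over to $H$.
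\end{rem}

\subsection{Paper Outline}

Section~\ref{sec:easy} gives the reductions to $\bis$. Section~\ref{sec:hard} introduces switches and proves all hardness results. Section~\ref{sec:together} shows that these results cover every square-free graph and deduces Theorems~\ref{thm:bis} and~\ref{thm:main}.

\section{\#BIS-Easiness Results}\label{sec:easy}

A \emph{threshold system} has integer variables, each with a range $\{0,\dots,k\}$ of bounded size, and constraints of the forms ``$x=a$'' and ``$x\ge a\Rightarrow y\ge c$''.

\begin{obs}\label{obs:threshold}
Counting the solutions of a threshold system is AP-reducible to $\bis$.
\end{obs}
\begin{proof}
Replace $x$ by Boolean variables $[x\ge a]$ for $0\le a\le k$, and require $[x\ge0]$ and $[x\ge a+1]\Rightarrow[x\ge a]$. The constraints become literals and implications, so (F3) applies.
\end{proof}

\begin{defn}[\cite{FGZ}]\label{def:bisgraphs}
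The members of $\bisgraphs$ are built as follows. Take $Q\ge1$, distinct vertices $p_0,\dots,p_{Q+1}$, and reflexive cliques $K_0,\dots,K_Q$ with $p_i,p_{i+1}\in K_i$, such that $K_{i-1}\cap K_i=\{p_i\}$ for $1\le i\le Q$ and non-consecutive cliques are disjoint. Form the union of the cliques. For $1\le i\le Q$, attach to $p_i$ a set $B_i$ of at most $(\abs{K_{i-1}}-1)(\abs{K_i}-1)$ bristles.
\end{defn}

\begin{lem}\label{lem:chain}
If $H\in\bisgraphs$, then $\Ret{H}\leap\bis$.
\end{lem}
\begin{proof}
Put $k_i=\abs{K_i}-1\ge1$. For an integer vector $z=(z_0,\dots,z_Q)$ with $0\le z_i\le k_i$, let
\[
\alpha(z)=\max\bigl(\{i\mid z_i>0\}\cup\{-1\}\bigr),\qquad
\beta(z)=\min\bigl(\{i\mid z_i<k_i\}\cup\{Q+1\}\bigr).
\]
We always have $\beta(z)\le\alpha(z)+1$. Impose the constraints $z_j\ge1\Rightarrow z_i\ge k_i$ for all $j\ge i+2$. They say that $\alpha(z)\le\beta(z)+1$, so the following vectors remain.
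\[
\begin{array}{c|l|c|c}
(\alpha,\beta)&\text{vectors}&\text{number}&\text{used for}\\ \hline
(i-1,i)&(k_0,\dots,k_{i-1},0,\dots,0)&1&p_i\\
(i,i)&(k_0,\dots,k_{i-1},c,0,\dots,0),\ \ 0<c<k_i&k_i-1&K_i\setminus\{p_i,p_{i+1}\}\\
(i,i-1)&(k_0,\dots,k_{i-2},a,c,0,\dots,0),\ \ a<k_{i-1},\ c>0&k_{i-1}k_i&B_i
\end{array}
\]
In the last row, for each $i$, keep the $\abs{B_i}$ vectors with the largest values of $a-c$, breaking ties arbitrarily. For each discarded pair $(a,c)$ impose $z_i\ge c\Rightarrow z_{i-1}\ge a+1$. Any other vector of the table that violates this constraint lies in the last row, has the same $i$, and has a smaller value of $z_{i-1}-z_i$. Hence it was discarded too. We can therefore identify the solutions $z$ with the vertices of $H$ as in the last column (see Figure~\ref{fig:example}).

We claim that $z$ and $z'$ are adjacent in $H$ if and only if
\begin{equation}\label{eq:adjacent}
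\alpha(z)\le\beta(z')\quad\text{and}\quad\alpha(z')\le\beta(z).
\end{equation}
A looped vertex $z$ lies in $K_i$ exactly when $\alpha(z)\le i\le\beta(z)$. So for two looped vertices, \eqref{eq:adjacent} says that they share a clique. For $z\in B_i$ it says that $\beta(z')\ge i$ and $\alpha(z')\le i-1$, which holds precisely for $z'=p_i$. This proves the claim.

The inequality $\alpha(z)\le\beta(z')$ is the conjunction of the constraints $z_j\ge1\Rightarrow z'_i\ge k_i$ over all $j>i$. Give each vertex of the input graph its own vector, impose~\eqref{eq:adjacent} on each edge, and fix the vectors of the pinned vertices. The solutions of this threshold system are the homomorphisms to be counted, and Observation~\ref{obs:threshold} applies.
\end{proof}

\begin{lem}\label{lem:caterpillar}
If $H$ is a caterpillar with at least one edge, then $\Ret{H}\leap\bis$.
\end{lem}
\begin{proof}
List the vertices of the underlying path in order, each followed by the leaves attached to it. Number each side of the bipartition of $H$ from $0$ in this order, and write edges as pairs of numbers. No two edges cross: there are no edges $(x,y)$ and $(x',y')$ with $x>x'$ and $y<y'$. It follows that every edge $(x,y)$ satisfies
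\[
x\ge a\Rightarrow y\ge\min\Gamma(a)\qquad\text{and}\qquad y\ge c\Rightarrow x\ge\min\Gamma(c)
\]
for all $a$ on the first side and all $c$ on the second. Conversely, suppose that $(x,y)$ satisfies these constraints. Then there are edges $(x,y')$ and $(x',y)$ with $y'\le y$ and $x'\le x$. They do not cross, so one of them is $(x,y)$.

Let $G$ be a connected input graph. If $G$ is not bipartite, the answer is $0$. Otherwise there are at most two ways of matching its sides with those of $H$ that are consistent with the pins. Each gives a threshold system, and we add the two counts.
\end{proof}

\section{Hardness Results}\label{sec:hard}

Section~\ref{sec:switches} contains the two general reductions. Sections~\ref{sec:unlooped} and~\ref{sec:looped} apply the second of them to the local obstructions, and Section~\ref{sec:cycles} deals with cycles.

\subsection{Neighbourhoods and Switches}\label{sec:switches}

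Call a subset of $V(H)$ \emph{available} if it is an intersection of one or more neighbourhoods $\Gamma(u)$. Instances of $\Ret{H}$ may use available sets as lists, since joining a vertex to a new vertex pinned to $u$ confines it to $\Gamma(u)$.

\begin{defn}\label{def:switch}
Let $(P,D)$ and $(P^*,D^*)$ be partitions of available sets $Y$ and $Y^*$, each into two non-empty parts. Suppose that, for all $x\in Y^*$ and $y\in Y$,
\[
x\text{ and }y\text{ are non-adjacent}\iff x\in D^*\text{ and }y\in D.
\]
Then $(P,D)$ is a \emph{switch} and $(P^*,D^*)$ is its \emph{partner}.
\end{defn}

The sets $Y$ and $Y^*$ may overlap, and the partner of a switch is itself a switch. Consider an independent set $A$ of $s\ge1$ vertices of an instance, all with list $Y^*$. We say that $A$ is \emph{active} under a map if its image meets $D^*$. Put $\rho=\abs{Y^*}/\abs{P^*}$, so that $1<\rho\le\abs{V(H)}$. The definition gives the following at once.

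\begin{obs}\label{obs:switch}
There are $\abs{P^*}^s$ maps $A\to Y^*$ under which $A$ is inactive and $(\rho^s-1)\abs{P^*}^s$ under which it is active. For a vertex with list $Y$ that is joined to all of $A$, the set of permitted images is $Y$ in the first case and $P$ in the second.
\end{obs}

\begin{lem}\label{lem:bishard}
If $H$ has a switch, then $\bis\leap\Ret{H}$.
\end{lem}
\begin{proof}
Let $G$ be a bipartite graph with sides $U$ and $W$ and with $n$ vertices, and let $\eps\in(0,1)$ be the required accuracy. For each $v\in V(G)$ take a set $A_v$ of $s$ vertices with list $Y^*$ and a set $A'_v$ of $t$ vertices with list $Y$. Call $A'_v$ active if its image meets $D$. Join $A_v$ completely to $A'_v$. For each edge $uw$ with $u\in U$ and $w\in W$, join $A_u$ completely to $A'_w$. Each join says exactly that its two sets are not both active. Hence every homomorphism determines an independent set
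\[
I=\{u\in U\mid A_u\text{ is active}\}\cup\{w\in W\mid A'_w\text{ is active}\}
\]
of $G$. Given an independent set $I$, the sets $A_v\cup A'_v$ can be mapped independently of each other. Put $\eta=\abs{Y}/\abs{P}>1$. The number of choices at $v$ is $\abs{P^*}^s\abs{P}^t$ times
\begin{equation}\label{eq:four}
\rho^s-1,\qquad\eta^t,\qquad\eta^t-1\qquad\text{or}\qquad\rho^s,
\end{equation}
according as $v$ lies in $U\cap I$, $U\setminus I$, $W\cap I$ or $W\setminus I$.

Let $M$ be a large integer. Apply (F4) with $\theta=\log_\eta\rho$ and $N=M^2$, and multiply the resulting integers by $M$. This gives positive integers $s,t=O(M^3)$ with $s\ge M$ and $\eta^{-1/M}\le\rho^s/\eta^t\le\eta^{1/M}$. Such a pair can be found by exhaustive search. All four numbers in~\eqref{eq:four} are now $\rho^s(1+O(1/M))$. So for a suitable $M=O(n/\eps)$, the number of homomorphisms divided by $(\abs{Y^*}^s\abs{P}^t)^n$ is within a factor $\exp(\eps/2)$ of the number of independent sets of $G$. One oracle call with accuracy $\eps/2$ completes the reduction.
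\end{proof}

For $S,T\subseteq V(H)$, let $e(S,T)$ be the number of ordered pairs $(x,y)\in S\times T$ with $y\in\Gamma(x)$, and let $c(S,T)=\abs{S\cap T}$. Both functions are additive over disjoint unions in each argument.

\begin{defn}
Switches $(P,D)$ and $(P',D')$ \emph{conflict} if, for $f=e$ or for $f=c$,
\begin{equation}\label{eq:conflict}
f(P,P')\,f(D,D')<f(P,D')\,f(D,P').
\end{equation}
\end{defn}

\begin{lem}\label{lem:three}
If $H$ has three pairwise conflicting switches, not necessarily distinct, then $H$ is hard. In particular, $H$ is hard if some switch conflicts with itself.
\end{lem}
\begin{proof}
Subdividing every edge of a graph twice increases its independence number by exactly the number of edges~\cite{Poljak}, and the new graph has an obvious proper $3$-colouring. By (F1) it is therefore $\NP$-hard to compute the independence number $k$ of an $n$-vertex graph $G$ that is given with a proper $3$-colouring. We compute $k$ from a factor-$2$ approximation to one instance of $\Ret{H}$.

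\medskip\noindent\textbf{The instance.}
Assign the three switches to the three colours, and write $P_v,D_v,Y_v,P_v^*,Y_v^*,\rho_v$ for the data of the switch assigned to the colour of $v$. For each $v\in V(G)$ take a set $A_v$ of $s_v$ vertices with list $Y_v^*$. For each edge $uv$, fix $f\in\{e,c\}$ that witnesses the conflict between the switches of $u$ and $v$, and add $r$ copies of the following \emph{test}.
\begin{itemize}
\item If $f=e$, the test is an edge $xy$. The vertex $x$ has list $Y_u$ and is joined to all of $A_u$, and $y$ has list $Y_v$ and is joined to all of $A_v$.
\item If $f=c$, the test is one vertex with list $Y_u\cap Y_v$, joined to all of $A_u\cup A_v$.
\end{itemize}
The positive integers $r$ and $s_v$ are chosen below.

\medskip\noindent\textbf{The count.}
Let $a,b\in\{0,1\}$ indicate whether $A_u$ and $A_v$ are active. By Observation~\ref{obs:switch}, the number $F_{uv}(a,b)$ of ways to map one test is $f(Y_u,Y_v)$, with $Y_u$ replaced by $P_u$ if $a=1$ and $Y_v$ replaced by $P_v$ if $b=1$. Thus $F_{uv}$ is non-increasing in each argument. Additivity and~\eqref{eq:conflict} give
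\[
F_{uv}(0,0)F_{uv}(1,1)-F_{uv}(1,0)F_{uv}(0,1)
=f(P_u,P_v)f(D_u,D_v)-f(P_u,D_v)f(D_u,P_v)<0.
\]
In particular, only $F_{uv}(1,1)$ can vanish. With the convention $0^0=1$ we may write
\[
F_{uv}(a,b)=F_{uv}(0,0)\,\xi_{uv}^{\,a}\,\xi_{vu}^{\,b}\,\gamma_{uv}^{\,ab},
\qquad 0<\xi_{uv},\xi_{vu}\le1,\quad 0\le\gamma_{uv}<1,
\]
where the constants come from a finite set of rationals that depends only on $H$. Let $Z$ be the number of homomorphisms. Sorting them by the set $I$ of vertices $v$ for which $A_v$ is active yields
\begin{equation}\label{eq:Z}
\frac{Z}{Z_0}=\sum_{I\subseteq V(G)}\ \prod_{v\in I}\lambda_v\prod_{\substack{uv\in E(G)\\ u,v\in I}}\gamma_{uv}^{\,r},
\qquad\text{where}\qquad
\lambda_v=(\rho_v^{s_v}-1)\prod_{u\,:\,uv\in E(G)}\xi_{vu}^{\,r}
\end{equation}
and $Z_0=\prod_v\abs{P_v^*}^{s_v}\prod_{uv}F_{uv}(0,0)^r$.

\medskip\noindent\textbf{The parameters.}
Put $\kappa=\abs{V(H)}+1$ and $\Lambda=8(2\kappa)^n$. Choose $r=O(n^2)$ such that $\gamma_{uv}^{\,r}\le(\kappa\Lambda)^{-n}$ for every edge. Then let $s_v$ be the least positive integer for which $\lambda_v\ge\Lambda$. We have $s_v=O(n^3)$, so the instance has polynomial size. Also $s_v\ge2$, because $\Lambda>\rho_v$. Since $\rho^s-1\le(\rho+1)(\rho^{s-1}-1)$ for $\rho>1$ and $s\ge2$, the minimality of $s_v$ gives $\Lambda\le\lambda_v\le\kappa\Lambda$.

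In~\eqref{eq:Z}, an independent set $I$ now contributes between $\Lambda^{\abs{I}}$ and $(\kappa\Lambda)^{\abs{I}}$, and any other set contributes at most $1$. Hence
\[
\Lambda^k\le Z/Z_0\le2^n(\kappa\Lambda)^k\le\Lambda^{k+1}/8,
\]
and a factor-$2$ approximation to $Z$ determines $k$.
\end{proof}

With one exception, every conflict below holds because the left side of~\eqref{eq:conflict} is zero and the right side is not.

\subsection{Square-Free Graphs with Unlooped Vertices}\label{sec:unlooped}

\begin{lem}\label{lem:mixed}
A square-free graph with a mixed triangle is hard.
\end{lem}
\begin{proof}
Let the triangle be $b,x,g$, where $b$ is looped and $g$ is unlooped. By~\eqref{eq:squarefree} we have $\Gamma(b)\cap\Gamma(x)=P\cup\{g\}$, where $P=\{b,x\}$ if $x$ is looped and $P=\{b\}$ otherwise. The only non-adjacent pair in this set is $(g,g)$, so $(P,\{g\})$ is a switch that is its own partner. It conflicts with itself because $e(\{g\},\{g\})=0<e(P,\{g\})$. Apply Lemma~\ref{lem:three}.
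\end{proof}

\begin{lem}\label{lem:unlooped}
Let $H$ be square-free with no mixed triangle. Let $v$ be a vertex with $\abs{\Gamma(v)}\ge2$, and let $W$ be the set of unlooped neighbours of $v$ that are not leaves.
\begin{enumerate}[(a)]
\item For each $w\in W$, the pair $(\{w\},\Gamma(v)\setminus\{w\})$ is a switch.
\item If $v$ is looped and $W\ne\emptyset$, then $H$ is hard.
\item If $\abs{W}\ge3$, then $H$ is hard.
\end{enumerate}
\end{lem}
\begin{proof}
(a) The partner is $(\{v\},\Gamma(w)\setminus\{v\})$. We only have to exclude an edge between some $x\in\Gamma(w)\setminus\{v\}$ and some $y\in\Gamma(v)\setminus\{w\}$. Suppose that there is one. As $w$ is unlooped, the vertices $v,w,x$ are distinct. If $y\notin\{v,x\}$, then $v,w,x,y$ is a square. If $y\in\{v,x\}$, then $y$ is looped and $v$ is adjacent to $x$, so $v,w,x$ is a mixed triangle.

(b) The switch from (a) conflicts with itself, since $e(\{w\},\{w\})=0$ and $w$ is adjacent to $v\in\Gamma(v)\setminus\{w\}$. Apply Lemma~\ref{lem:three}.

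(c) The switches of two distinct vertices of $W$ conflict, since~\eqref{eq:conflict} reads $0<1$ for $f=c$. Apply Lemma~\ref{lem:three}.
\end{proof}

\subsection{Neighbourhoods of a Looped Vertex}\label{sec:looped}

In this subsection $H$ is arbitrary. A \emph{cell} is a set $K$ of at least two vertices such that $K=\Gamma(u)\cap\Gamma(v)$ for all distinct $u,v\in K$. A cell is an available reflexive clique, and two distinct cells share at most one vertex. A vertex that lies in more than one cell is a \emph{joint}. In Definition~\ref{def:bisgraphs}, for example, the cells are $K_0,\dots,K_Q$ and the joints are $p_1,\dots,p_Q$.

If $b$ lies in a cell $K$, then by definition
\begin{equation}\label{eq:cell}
e\bigl(K\setminus\{b\},\,\Gamma(b)\setminus K\bigr)=0.
\end{equation}
All other pairs in $K\times\Gamma(b)$ are adjacent, which gives the following.

\begin{obs}\label{obs:cell}
If $b$ lies in a cell $K$ and $\Gamma(b)\ne K$, then
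\[
\tau(b,K)=\bigl(\{b\},K\setminus\{b\}\bigr)\qquad\text{and}\qquad\sigma(b,K)=\bigl(K,\Gamma(b)\setminus K\bigr)
\]
are switches, and each is a partner of the other.
\end{obs}

\begin{lem}\label{lem:joints}
If a cell of $H$ contains three joints, then $H$ is hard.
\end{lem}
\begin{proof}
For distinct joints $b$ and $b'$ in a cell $K$, the switches $\tau(b,K)$ and $\tau(b',K)$ conflict, since~\eqref{eq:conflict} reads $0<1$ for $f=c$. Apply Lemma~\ref{lem:three}.
\end{proof}

\begin{lem}\label{lem:looped}
Let $b$ be a looped vertex such that $\Gamma(b)$ is the union of $\{b\}$, the cells containing $b$, and a set $B$ of $k$ bristles. Then $H$ is hard in each of the following cases.
\begin{enumerate}[(a)]
\item $b$ lies in at least three cells.
\item $b$ lies in at most one cell and $k\ge1$.
\item $b$ lies in exactly two cells $K$ and $K'$, and $k>(\abs{K}-1)(\abs{K'}-1)$.
\end{enumerate}
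\end{lem}
\begin{proof}
In each case we apply Lemma~\ref{lem:three}, taking $f=e$ throughout.

(a) Let $K$ and $K'$ be distinct cells containing $b$. By~\eqref{eq:cell} there is no edge between $K\setminus\{b\}$ and $K'\setminus\{b\}$, while $b$ has neighbours in both. So $\tau(b,K)$ and $\tau(b,K')$ conflict, and three cells give three pairwise conflicting switches.

(b) Let $P=\Gamma(b)\setminus B$. If $b$ lies in one cell, then $(P,B)$ is the switch $\sigma(b,P)$. If it lies in none, then $(P,B)=(\{b\},B)$ is a switch that is its own partner. In both cases $(P,B)$ conflicts with itself, because $e(B,B)=0<e(P,B)$.

(c) We use $\tau(b,K)$, $\tau(b,K')$ and $\sigma(b,K)$. The first two conflict as in~(a). For $\tau(b,K)$ and $\sigma(b,K)$, the left side of~\eqref{eq:conflict} is zero by~\eqref{eq:cell}, and the right side is $e(\{b\},\Gamma(b)\setminus K)\,e(K\setminus\{b\},K)>0$. Finally, let $(P,D)=\sigma(b,K)$ and $(P',D')=\tau(b,K')$, so that $D=D'\cup B$. With $\ell=\abs{K}-1$ and $\ell'=\abs{K'}-1$ we have
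\[
\begin{pmatrix}e(P,P')&e(P,D')\\ e(D,P')&e(D,D')\end{pmatrix}
=\begin{pmatrix}\ell+1&\ell'\\ \ell'+k&(\ell')^2\end{pmatrix}.
\]
The determinant is $\ell'(\ell\ell'-k)<0$, so these two switches conflict as well.
\end{proof}

\subsection{Graphs that Retract onto a Cycle}\label{sec:cycles}

We say that $H$ \emph{retracts onto} an induced subgraph $C$ if some homomorphism from $H$ to $C$ fixes every vertex of $C$.

\begin{lem}\label{lem:cycle}
Let $C$ be a reflexive cycle of length $q\ge4$ or an irreflexive cycle of length $q\ge3$ with $q\ne4$. If $H$ retracts onto $C$, then $H$ is hard.
\end{lem}
\begin{proof}
An instance whose pins all lie in $C$ has a homomorphism to $H$ if and only if it has one to $C$. A factor-$2$ approximation distinguishes zero from non-zero. So it suffices to reduce an $\NP$-hard problem to the existence of a homomorphism to $C$ with pins.

Identify $V(C)$ with $\mathbb{Z}_q$ in cyclic order. Put $d=1$ if $C$ is reflexive and $d=2$ otherwise. The conditions on $q$ ensure that vertices differing by $d+1$ are non-adjacent, and that the subgroup $\langle d\rangle$ of $\mathbb{Z}_q$ has order $m\ge3$.

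A \emph{ring} is a cycle $(x_i)_{i\in\mathbb{Z}_q}$ in the instance. It is in \emph{position} $a$ if every $x_i$ is mapped to $a+i$. A \emph{link} from a ring $(x_i)$ to a ring $(y_i)$ consists of the edges $y_ix_{i+1}$ and, if $C$ is reflexive, also the edges $y_ix_i$. Suppose that $(x_i)$ is in position $a$. The link then says exactly that each $y_i$ is mapped to $a+i$ or to $a+i+d$. If $y_i$ takes its first option, then so does $y_{i+1}$, as otherwise their images would differ by $d+1$. Hence $(y_i)$ is in position $a$ or $a+d$, and both are possible. A chain of $j$ links through new intermediate rings therefore allows exactly the positions $a,a+d,\dots,a+jd$ at its far end.

Given a graph $G$, pin one ring in position $0$. For each $v\in V(G)$, run a chain of $m-1$ links from it to a new ring $R_v$. This allows $R_v$ to take any position $a_v\in\langle d\rangle$, and nothing else. Orient the edges of $G$ arbitrarily. For each edge $(u,v)$, run a chain of $m-2$ links to $R_v$ from the ring $(x_{i+d})_i$, where $R_u=(x_i)_i$. That ring is in position $a_u+d$, so the chain says that $a_v-a_u\in\{d,\dots,(m-1)d\}$, or equivalently that $a_v\ne a_u$. The instance thus has a homomorphism to $C$ if and only if $G$ is $m$-colourable. Now use (F1).
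\end{proof}

\section{Putting the Pieces Together}\label{sec:together}

\begin{lem}\label{lem:structure}
Every connected square-free graph $H$ is trivial, is a caterpillar, belongs to $\bisgraphs$, or is hard.
\end{lem}
\begin{proof}
We may assume that $H$ meets none of the conditions for hardness in Lemmas~\ref{lem:mixed}, \ref{lem:unlooped}, \ref{lem:joints} and~\ref{lem:looped}. In particular, it has no mixed triangle.

\medskip\noindent\textbf{Case 1: $H$ is irreflexive.}
If $H$ has at most one non-leaf, then it is a star and hence trivial. Otherwise the non-leaves induce a connected graph $C$, to which all leaves are attached. By Lemma~\ref{lem:unlooped}(c), $C$ has maximum degree at most $2$. If $C$ is a path, then $H$ is a caterpillar. If $C$ is a cycle, then its length is not $4$, and $H$ retracts onto $C$: send each leaf attached to a vertex $v$ to a neighbour of $v$ on $C$. So $H$ is hard by Lemma~\ref{lem:cycle}.

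\medskip\noindent\textbf{Case 2: $H$ has a looped vertex.}
By Lemma~\ref{lem:unlooped}(b), every unlooped neighbour of a looped vertex is a bristle. As $H$ is connected, it consists of a connected reflexive graph together with bristles.

By~\eqref{eq:squarefree}, every reflexive triangle is a cell. Let $u$ and $v$ be distinct adjacent looped vertices. Since there is no mixed triangle, $\Gamma(u)\cap\Gamma(v)$ is either $\{u,v\}$ or a reflexive triangle, and in both cases it is a cell. So every looped vertex has a neighbourhood of the form required in Lemma~\ref{lem:looped}. That lemma and Lemma~\ref{lem:joints} show the following.
\begin{itemize}
\item Every joint lies in exactly two cells, and every cell contains at most two joints.
\item Only joints carry bristles, and a joint in cells $K$ and $K'$ carries at most $(\abs{K}-1)(\abs{K'}-1)$.
\end{itemize}
If there is no joint, then $H$ is a reflexive clique. Otherwise, form the graph whose vertices are the cells and whose edges are the joints. It is simple and connected and has maximum degree at most $2$, so it is a path or a cycle.

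Suppose that it is a path $K_0,\dots,K_Q$ with joints $p_1,\dots,p_Q$. Choosing $p_0\in K_0\setminus\{p_1\}$ and $p_{Q+1}\in K_Q\setminus\{p_Q\}$ shows that $H\in\bisgraphs$.

Suppose that it is a cycle. Two joints are adjacent in $H$ exactly when they share a cell, so the joints induce a reflexive cycle $C$. Its length is at least $4$, since a triangle would be a cell with three joints. Send each bristle to its neighbour, and send each looped vertex that is not a joint to a joint of its cell. This retracts $H$ onto $C$, so $H$ is hard by Lemma~\ref{lem:cycle}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bis}]
Lemma~\ref{lem:chain} gives $\Ret{H}\leap\bis$. By Observation~\ref{obs:cell}, $H$ has the switch $\tau(p_1,K_0)$, so Lemma~\ref{lem:bishard} gives the converse.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Remark~\ref{rem:components} we may assume that $H$ and the input graph $G$ are connected.

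Suppose that $H$ is trivial. If it is a reflexive clique, then the unpinned vertices of $G$ can be mapped freely. If it is complete bipartite, then the answer is $0$ unless $G$ is bipartite. In that case, for each matching of the sides of $G$ with those of $H$ that is consistent with the pins, the unpinned vertices can be mapped freely into their sides. This proves~i).

For~ii), Theorem~\ref{thm:bis} covers $\bisgraphs$. A non-trivial caterpillar has two adjacent non-leaves, so it has a switch by Lemma~\ref{lem:unlooped}(a). Lemmas~\ref{lem:caterpillar} and~\ref{lem:bishard} then give $\Ret{H}\eqap\bis$.

Item~iii) follows from Lemma~\ref{lem:structure}.
\end{proof}

\end{document}
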